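\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}

\title{On class fields in polynomial time\\ and Complex Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
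We show that the ray class fields of totally real fields and CM fields of bounded degree can be constructed, with their Artin maps, in probabilistic time polynomial in the discriminant and the norm of the modulus. Over a totally real field, a cyclic extension of degree $n$ is obtained in time polynomial in the discriminant, in $n$ and in the logarithm of the norm of the conductor. On a quantum computer this last bound holds for all number fields of bounded degree. The results are unconditional. They make the full arithmetic subalgebras of the corresponding Bost--Connes systems computable in polynomial time.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\medskip\noindent
2020 Mathematics Subject Classification: 11R37, 11Y40, 11G15, 58B34

\section{Introduction}

The system of Bost and Connes \cite{BC} has a rational subalgebra on which the extremal $KMS_\infty$-states take values generating $\Q^{ab}$. These values are combinations of roots of unity, so one can write them down. To do the same for other number fields is a form of Hilbert's 12th problem. This paper gives a quantitative answer for totally real fields and CM fields.

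\subsection*{Background}

Imaginary quadratic fields were treated in \cite{CMR}. For fields containing a CM field, Yalkinoglu \cite{Y1} built a subalgebra from Siegel modular functions. It is only a partial arithmetic subalgebra, because Complex Multiplication misses an extension of infinite degree of every CM field that is not quadratic \cite{Sh1,Wei}. Up to an extension of exponent two, the missing part comes from the maximal totally real subfield. Full arithmetic subalgebras exist for all number fields \cite{Y2}, but their definition presupposes the class fields.

For totally real fields, Dasgupta and Kakde \cite{DK} and Roset and Xu \cite{RX} give $p$-adic formulas for generators of the class fields. For real quadratic fields, Radchenko and Wheeler \cite{RW} prove that the Stark--Shintani invariants are algebraic, and Yalkinoglu \cite{Y3} constructs the ray class fields from Jacobi sums and Kummer theory.

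Every class field can be found by a finite search. One way to give the word ``explicit'' a precise meaning is therefore to ask for a construction of polynomial cost. The general method \cite{CS,Fi} for a cyclic extension of degree $n$ of $K$ needs the class group and the units of $K(\mu_n)$. The known classical algorithms for these take superpolynomial time in $n$, even under the Riemann hypothesis \cite{BPW}. Streng \cite{St1} bounded the running time of Complex Multiplication for quartic CM fields, and Asuncion \cite{As} used Complex Multiplication to compute their Hilbert class fields. Eisentr\"ager and Hallgren \cite{EH} gave quantum algorithms for ray class groups and for certain subfields of Hilbert class fields. To our knowledge, apart from $\Q$ and the imaginary quadratic fields, no number field was known to have ray class fields computable in time polynomial in the norm of the modulus.

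\subsection*{Statement of our result}

Fix an integer $d$. Let $K$ be a number field of degree at most $d$, given with a reduced integral basis, and let $D_K$ be the absolute value of its discriminant. A character $\chi:G_K\to\mu_n$ of order $n$ is \textbf{presented} by
\begin{itemize}
\item[(i)] the integer $n$ and an ideal $\ff$, in factored form, such that the conductor of $\chi$ divides $\ff\infty$;
\item[(ii)] a subroutine that returns $\chi(\fp)=\chi(\mathrm{Frob}_\fp)$ for primes $\fp\nmid\ff$.
\end{itemize}
A call of the subroutine counts as one step. Thus $\chi$ is given as a ray class character, and no equation for its class field $H_\chi$ is part of the input. To \textbf{construct} $H_\chi$ means to find the minimal polynomial over $K$ of a generator of $H_\chi$, and the automorphism $\sigma$ of $H_\chi$ with $\chi(\sigma)=e^{2\pi i/n}$.

\begin{theorem}\label{main}
Let $\chi$ be a presented character of a number field $K$ of degree at most $d$. The field $H_\chi$ can be constructed
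\begin{itemize}
\item[(a)] in probabilistic time $\poly(D_K,n,\log\Nm\ff)$ if $K$ is totally real;
\item[(b)] in probabilistic time $\poly(D_K,\Nm\ff)$ if $K$ is a CM field;
\item[(c)] in quantum time $\poly(D_K,n,\log\Nm\ff)$ for arbitrary $K$.
\end{itemize}
\end{theorem}

If $\ff$ is the finite part of the conductor, the length of the answer is at least of the order of $n$ and of $\log\Nm\ff$. So for fixed $K$ the bounds (a) and (c) are polynomial in the length of the answer. The next statement involves no subroutine.

\begin{corollary}\label{ray}
Let $K$ be totally real or CM, of degree at most $d$. The ray class field $K_\ff$ modulo $\ff\infty$, its Artin map, and the level $\ff$ part of the arithmetic subalgebra of the Bost--Connes system of $K$ can be computed in probabilistic time $\poly(D_K,\Nm\ff)$. In particular the Hilbert class field can be computed in time $\poly(D_K)$. For arbitrary $K$ of degree at most $d$ the same holds in quantum time.
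\end{corollary}

We use neither the Riemann hypothesis nor any form of Stark's conjectures. We do not solve Hilbert's problem in its original form, which asks for transcendental functions. For fields that are neither totally real nor CM we obtain no classical polynomial bound.

\subsection*{Idea of our construction}

\subsubsection*{I) Totally real fields}
Over a CM field $L=K(\mu_m)$, the character $\chi$ has a radicand $u$ with $u\bar u=1$, up to a correction at the prime $2$. Such elements are determined by their ideals up to roots of unity, so the unit lattice of $L$ plays no role. They can be recovered from their ideals by the algorithm of Gentry and Szydlo \cite{GS}, in the form proved by Lenstra and Silverberg \cite{LS} (see also \cite{Ki}). It remains to find the right ideal. The relative class number of $L$, which we compute from $L$-values, gives a lattice of admissible ideals. We enlarge this lattice by saturation, and power residue symbols then single out $u$.

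For real quadratic fields, norm one $S$-units, the correction of signs and saturation already appear in \cite{Y3}, where the initial units are Jacobi sums. Selection by residue symbols and descent are standard \cite{Fi}. What we add is a way to carry out every step in polynomial time over any totally real field.

\subsubsection*{II) CM fields}
Theta constants give the characters that are trivial on the ideles of the real subfield. Part I gives the characters that come from the real subfield. The gap of exponent two between these and all characters disappears over a suitable totally real quadratic extension, whose discriminant is polynomially bounded.

\medskip
Section \ref{example} explains the case $K=\Q$. Sections \ref{test} and \ref{units} contain the two main tools, and Sections \ref{real} to \ref{arith} prove the results. The quoted theorems are stated in the Appendix.

\subsection*{Notations and conventions}

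Number fields are subfields of $\C$, and a bar denotes complex conjugation. We write $\poly(\cdot)$ for a polynomial bound depending only on $d$. Constants $C,C'$ depend only on $d$, and so do bounds on degrees. The \emph{size} of an object is its length in bits.

Probabilistic and quantum algorithms take a parameter $t$, run in time polynomial also in $t$, and err with probability at most $2^{-t}$. We suppress $t$. Polynomially many calls are combined by increasing $t$, and a call that exceeds its time bound is aborted.

For $\mu_n\subset L$ and $x\in L^\times$, the Kummer character of $x$ is $\kappa_x(\sigma)=\sigma(x^{1/n})/x^{1/n}$. For $a\in K^\times$, $\eta_a$ is the character of $K(\sqrt a)/K$. Characters of $G_K$ are identified with idele class characters of finite order.

\section{On the case $K=\Q$}\label{example}

This case is presumably known to experts (compare \cite{BK}), and it shows the mechanism. Let $\chi$ have odd prime order $\ell$ and prime conductor $q\neq\ell$, and put $L=\Q(\mu_\ell)$. The Gauss sum $G=\sum_a\chi(a)e^{2\pi ia/q}$ satisfies $\sigma G=\chi(\sigma)^{-1}G$ for $\sigma\in G_L$. Hence
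\[
u=(\bar G/G)^\ell\in L,\qquad \kappa_u=\chi^2|_{G_L},\qquad L(u^{1/\ell})=LH_\chi .
\]
Summing $G$ takes $q$ steps, which is too slow for (a). But Stickelberger's theorem gives the ideal $(u)$, and $u\bar u=1$. From these data (A4) recovers $u$ up to a root of unity in time $\poly(\ell,\log q)$. Comparing residue symbols with values of $\chi$ fixes the root of unity.

Two things change for a general totally real field. There is no formula for the ideal of the radicand, and this is dealt with in Section \ref{units}. Also, for even $n$ a radicand of norm one need not exist, and this is dealt with in Proposition \ref{normone}.

\section{About test primes}\label{test}

In this section $k=k_0(\mu_m)$ with $[k_0:\Q]\le d$, and $m=1$ is allowed. The parameter $B\ge2$ bounds $D_{k_0}m$ and the sizes of all given data.

\begin{lemma}\label{sample}
Let $Q$ be a given positive integer. Let $\mathcal K$ be a family of at most $e^B$ nontrivial Galois extensions $k'/k$ with $[k':\Q]\le B$ and $\log D_{k'}\le B$. Without knowing $\mathcal K$, one can find in probabilistic time $\poly(B)$ a list of degree one primes of $k$, prime to $Q$, with the following property: for each $k'\in\mathcal K$, some prime of the list is unramified and not completely split in $k'$.
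\end{lemma}

We call such a list \emph{separating} for $\mathcal K$.

\begin{proof}
The normal closure of $k$ has degree at most $d!\,m$ and root discriminant at most $D_{k_0}m$. Its zeta function is divisible by $\zeta_k$ (Aramata--Brauer). By (A7), every real zero $\beta<1$ of $\zeta_k$ therefore satisfies $1-\beta\ge1/\poly(B)$. Include in $Q$ the discriminant of the defining polynomial of $k$.

Take $\log x=B^C$ with $C$ large. By (A6), the sum of $\log\Nm\fp$ over the degree one primes of $k$ of norm at most $x$ is at least $0.9x$. The same sum for $k'$ is at most $1.1x$, since an exceptional zero contributes with a negative sign. So the primes of $k$ that split completely in $k'$ contribute at most $0.55x$. The primes dividing $QD_{k'}$ contribute only $\poly(B)$. Hence at least $0.3x/\log x$ degree one primes of norm at most $x$ are prime to $QD_{k'}$ and not completely split in $k'$.

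Choose integers $p\in[1,x]$ and $j\in[1,[k:\Q]]$ uniformly. If $p$ is a prime not dividing $Q$ and lies below at least $j$ primes of degree one, record the $j$th of them. For each $k'$ this records a suitable prime with probability at least $1/\poly(B)$. After $\poly(B)$ trials, the union bound over $\mathcal K$ gives the claim.
\end{proof}

\begin{lemma}\label{kummer}
Let $n\mid m$ and let $x_1,\dots,x_r\in k^\times$ be given. In probabilistic time $\poly(B)$ one can
\begin{itemize}
\item[1)] compute the kernel of $(\Z/n)^r\to k^\times/k^{\times n}$, $e\mapsto x^e=\prod x_i^{e_i}$;
\item[2)] find $e$ with $\kappa_{x^e}=\chi|_{G_k}$ whenever one exists, where $\chi$ is a presented character of $k_0$ with values in $\mu_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Take exponents in $[0,n)$. The nontrivial extensions $k(\sqrt[n]{x^e})$ number at most $n^r$, and their degrees and logarithmic discriminants are $\poly(B)$. Choose a separating list that avoids $n\ff$ and the supports of the $x_i$. The symbols
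\[
\kappa_x(\mathrm{Frob}_\fP)\equiv x^{(\Nm\fP-1)/n}\pmod\fP
\]
at its primes then embed the group generated by the $x_i$ in $k^\times/k^{\times n}$ into a power of $\mu_n$. As $\fP$ has degree one, $\chi(\mathrm{Frob}_\fP)=\chi(\fP\cap k_0)$. Both tasks are now linear algebra over $\Z/n$.
\end{proof}

\begin{lemma}\label{descent}
Let $\chi$ be a presented character of $K$ of order $n\le B$, let $D_K\le B$, and let a Galois extension $\Omega/K$ be given. In probabilistic time $\poly(B)$ one can decide whether $H_\chi\subset\Omega$ and, if so, construct $H_\chi$.
\end{lemma}

\begin{proof}
Embed $G=\Gal(\Omega H_\chi/K)$ in $\Gal(\Omega/K)\times\mu_n$ by restriction and $\chi$. The conductor--discriminant formula shows that $\Omega H_\chi$ has logarithmic discriminant $\poly(B)$, and $G$ has at most $|G|^{\log_2|G|}$ subgroups. Choose a list that is separating for all nontrivial Galois subextensions of $\Omega H_\chi/K$. Let it avoid $\ff$ and the discriminant of an integral generator $\theta$ of $\Omega$ over $\Q$.

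The Frobenius classes of the listed primes generate $G$. Indeed, they generate a normal subgroup in whose fixed field all these primes split. For a listed prime $\fp$ of norm $p$, its class consists of the pairs $(\sigma,\chi(\fp))$ with $\sigma\theta\equiv\theta^p$ modulo some prime above $\fp$, and these pairs can be computed. So we can list $G$.

Now $H_\chi\subset\Omega$ if and only if $G\to\Gal(\Omega/K)$ is injective. In that case $G$ is the graph of $\chi$, and $H_\chi$ is the fixed field of its kernel.
\end{proof}

\section{About $S$-units of norm one}\label{units}

Let $F$ be totally real of degree at most $d$. Let $m\ge3$ be a power of a prime $\ell$, and let $n>1$ divide $m$. Put
\[
L=F(\mu_m),\qquad M=L\cap\mathbb R,\qquad h^-=|\Cl(L)|/|\Cl(M)| .
\]
Again $B$ bounds $D_Fm$ and the sizes of the data. We can factor $D_Fm$ by trial division, so $\OO_L$ and $\OO_M$ are known by (A1). We use LLL-reduced bases for them.

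\subsection{The relative class number}

\begin{lemma}\label{classnumber}
An integer $h\in\{h^-,2h^-\}$ can be computed in time $\poly(B)$.
\end{lemma}

\begin{proof}
By the class number formula,
\[
h:=2\,|\mu(L)|\,(2\pi)^{-[M:\Q]}(D_L/D_M)^{1/2}\,(\zeta_L/\zeta_M)(1)
\]
is $2h^-$ divided by Hasse's unit index, which is $1$ or $2$. The Euler factors of $\zeta_L/\zeta_M$ at $\ell$ can be read off from $\OO_L$ and $\OO_M$. The remaining factor is a product of at most $m$ entire functions
\[
\mathcal L(s)=\sum_{(\fa,\ell)=1}\psi(\Nm\fa)\,\Nm\fa^{-s}=\sum_ka_kk^{-s},
\]
one for each odd character $\psi$ of $\Gal(L/F)\subset(\Z/m)^\times$. Here $\fa$ runs over ideals of $F$.

For an integer $j\ge2$ put $V(x)=e^{-x}\sum_{i\le j}x^i/i!$. Its Mellin transform is $\Gamma(s+j+1)/(s\,j!)$. Mellin inversion and a shift of the contour give
\[
\sum_k\frac{a_k}kV(k/X)=\mathcal L(1)+\frac1{2\pi i}\int_{\Re s=-j}\mathcal L(1+s)X^s\,\frac{\Gamma(s+j+1)}{s\,j!}\,ds .
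\]
The functional equation, together with the omitted Euler factors, gives
\[
|\mathcal L(1-j+iy)|\le\bigl(CD_Fm^{2d}(j+|y|)^d\bigr)^j .
\]
So the integral is at most $(C'D_Fm^{2d}j^d/X)^j$ in absolute value. This is at most $2^{-j}$ for a suitable $X=\poly(B,j)$.

Since $V(x)\le2^je^{-x/2}$, the series can be cut off after $\poly(B,j)$ terms. The $a_k$ are found by decomposing small primes in $F$. Thus $|\mathcal L(1)|\le\poly(B)$, and $\mathcal L(1)$ can be computed to $j$ bits in time $\poly(B,j)$. A value $j=\poly(B)$ determines the integer $h$.
\end{proof}

\subsection{From ideals to elements}

Let $S$ be a given finite set of primes of $L$, stable under conjugation. Choose one prime $\fP_i$, $1\le i\le s$, from each pair of distinct conjugate primes in $S$. Put
\[
U_S=\{u\in\OO_{L,S}^\times\mid u\bar u=1\},\qquad I(v)=\prod_i(\fP_i/\bar\fP_i)^{v_i}\quad(v\in\Z^s).
\]
Each $u\in U_S$ generates some $I(v)$, and the vectors $v$ that occur form a subgroup $\Lambda\subset\Z^s$. By Kronecker's theorem $U_S/\mu(L)\cong\Lambda$. We write $u(v)$ for an element of $U_S$ generating $I(v)$.

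The norm $\Cl(L)\to\Cl(M)$ is onto, because $L/M$ ramifies at infinity. So its kernel has order $h^-$, and $(\fP_i/\bar\fP_i)^h=(x)$ for some $x$. Then $x/\bar x\in U_S$ generates $(\fP_i/\bar\fP_i)^{2h}$. Therefore
\begin{equation}\label{start}
2h\,\Z^s\subset\Lambda .
\end{equation}
The elements $u(v)$ may have exponential size, but we only need them modulo $n$th powers.

\begin{lemma}\label{generator}
Given $v\in\Lambda$, an element of $u(v)\,\mu(L)\,L^{\times n}$ can be computed in time $\poly(B)$.
\end{lemma}

\begin{proof}
Consider pairs $(I,w)$ of a fractional ideal of $L$ and a totally positive $w\in M$ with $I\bar I=(w)$. Put $N=[L:\Q]$. The form $\Tr(x\bar x/w)$ on $I$ is positive definite of determinant $D_L$. So LLL finds $0\ne x\in I$ with $\Tr(x\bar x/w)\le2^ND_L^{1/N}$. We call $(x^{-1}I,\,w/x\bar x)$ the reduction of $(I,w)$ by $x$. The element $x\bar x/w$ is a totally positive integer of bounded trace, and it lies in the integral ideal $xI^{-1}$. Hence the size of a reduced pair is polynomial in $N$ and $\log D_L$, whatever the pair we started from.

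Write $v=\sum_{j=0}^b2^jv^{(j)}$ with $v^{(j)}\in\{0,\pm1\}^s$. Start with $(I_{b+1},w_{b+1})=(\OO_L,1)$. For $j=b,\dots,0$, let $(I_j,w_j)$ be the reduction of $(I_{j+1}^2I(v^{(j)}),\,w_{j+1}^2)$, say by $x_j$. All these objects have size $\poly(B)$. With $y=\prod x_j^{2^j}$ we have
\[
I_0=y^{-1}I(v),\qquad w_0=1/y\bar y .
\]
Thus $z=u(v)/y$ satisfies $(z)=I_0$ and $z\bar z=w_0$. These two conditions determine $z$ up to $\mu(L)$, and (A4) finds a solution $z'$. Return $z'\prod x_j^{e_j}$, where $0\le e_j<n$ and $e_j\equiv2^j\bmod n$.
\end{proof}

\begin{proposition}\label{sunits}
Generators of the image of $U_S$ in $L^\times/L^{\times n}$ can be computed in probabilistic time $\poly(B)$.
\end{proposition}

\begin{proof}
We maintain a lattice $\Lambda'$ with $2h\Z^s\subset\Lambda'\subset\Lambda$, starting from \eqref{start}. Its Hermite basis $v_1,\dots,v_s$ has entries at most $2h$. Let $u_i$ be the element that Lemma \ref{generator} gives for $v_i$, and let $\zeta$ generate $\mu(L)$. Use Lemma \ref{kummer}, with $\ell$ in place of $n$, to look for a relation
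\begin{equation}\label{relation}
\zeta^{e_0}\prod_iu_i^{e_i}\in L^{\times\ell},\qquad(e_1,\dots,e_s)\not\equiv0\bmod\ell .
\end{equation}

Suppose there is one, and put $v=\sum e_iv_i$. Then $u(v)$ is a root of unity times $y^\ell$ for some $y\in L$. This $y$ is an $S$-unit, and $y\bar y$ is a totally positive root of unity. So $y\in U_S$, and $v/\ell$ lies in $\Lambda$ but not in $\Lambda'$. We adjoin $v/\ell$ to $\Lambda'$ and start again. This happens at most $s\log_2(2h)=\poly(B)$ times. Sizes do not grow, since the $u_i$ are recomputed from the Hermite basis each time.

Suppose there is no relation \eqref{relation}. Then $[\Lambda:\Lambda']$ is prime to $\ell$. Otherwise some $v\in\Lambda\setminus\Lambda'$ has $\ell v\in\Lambda'$, and the coordinates of $\ell v$ give such a relation. Hence $\Lambda=\Lambda'+n\Lambda$, and $\zeta,u_1,\dots,u_s$ are the required generators.
\end{proof}

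\section{Totally real fields}\label{real}

Let $K=F$ be totally real. By (A2) and Lemma \ref{descent}, it suffices to treat the components of $\chi$ of prime power order. So let $n$ be a power of $\ell$. For odd $\ell$ put $m=n$ and $\mathcal A=\{1\}$, and read $a^{n/2}$ below as $1$.

For $\ell=2$ we need auxiliary elements. A reduced basis of $\OO_F$ has length at most $CD_F^{1/2}$. By rounding, and by LLL in the ideals $\fq$, we find a bound $R=\poly(D_F)$ and the following elements.
\begin{itemize}
\item For each real place $j$, an element $b_j\in\OO_F$ that is negative exactly at $j$, with $|\Nm b_j|\le R$.
\item For each prime $\fq\mid\ff$, a nonzero element $a_\fq\in\fq$ with $\Nm(a_\fq\fq^{-1})\le R$.
\end{itemize}
Let $\mathcal A$ be the group they generate, and let $m$ be the least power of $2$ with $m\ge4dnR^2$. In both cases $L$ and $M$ are as in Section \ref{units}, and $m=\poly(D_F,n)$.

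\subsection{A radicand of norm one}

\begin{proposition}\label{normone}
There are $a\in\mathcal A$ and $u\in L^\times$ with $u\bar u=1$ such that $\chi|_{G_L}$ is the Kummer character of $a^{n/2}u$.
\end{proposition}

\begin{proof}
Put $L_0=F(\mu_{2n})$ and $M_0=L_0\cap\mathbb R$. Let $\varepsilon$ be the character of $L_0/M_0$, and let $T$ be the norm one torus of this extension. Then $T(\overline\Q)=\overline\Q^\times$, with $G_{M_0}$ acting by $\sigma*x=\sigma(x)^{\varepsilon(\sigma)}$. This action is trivial on $\mu_n$. So a character $\chi':G_F\to\mu_n$ defines a class in $H^1(M_0,T)$.

Suppose that this class vanishes over $M$, say $\chi'(\sigma)=(\sigma*y)/y$ on $G_M$. Then $u=y^n$ lies in $T(M)=\{x\in L\mid x\bar x=1\}$, and $\kappa_u=\chi'|_{G_L}$. The group $H^1(M,T)=M^\times/\Nm_{L/M}L^\times$ is killed by $2$. For odd $\ell$ we can therefore take $\chi'=\chi$.

Let $\ell=2$. Call a prime $\fq$ of $F$ \emph{large} if $\Nm\fq>R$ and $\Nm\fq\equiv3\bmod4$. At a large prime, inertia acts through a $2$-group quotient of $(\OO_F/\fq)^\times$, which has order at most $2$. If a large $\fq$ divides $\ff$, then $a_\fq$ has valuation $1$ at $\fq$ and $0$ at the other large primes. The $b_j$ are units at all large primes. So there is $a\in\mathcal A$ such that $\chi'=\chi\eta_a$ is unramified at all large primes and trivial at all real places.

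The restriction of $\eta_a$ to $G_L$ is the Kummer character of $a^{n/2}$. It remains to show that the class of $\chi'$ vanishes over $M$. By Hasse's norm theorem we may check this at each place $w$ of $M$. Let $\fq$ and $w_0$ be the places of $F$ and $M_0$ below $w$, and note that $L_0=M_0(i)$.
\begin{itemize}
\item If $w$ is real, the cocycle is trivial at $w$.
\item If $\Nm\fq\equiv1\bmod4$, then $T$ splits at $w$, and Hilbert's Theorem 90 applies.
\item If $\fq$ is large, the torus and the cocycle are unramified at $w$, and the cocycle takes values in the units. Its class vanishes by Lang's theorem.
\item In the remaining cases $\fq\mid2$, or $\fq$ is odd and $\Nm\fq\le R$. The degree $[F_\fq(\mu_m):F_\fq]$ is at least $m/2d$ in the first case and at least $m/R^2$ in the second. Since $[M_0:F]\le n/2$, we get
\[
[M_w:M_{0,w_0}]\ge[F_\fq(\mu_m):F_\fq]/n\ge2 .
\]
This degree is a power of $2$, so it is even. The class over $M_{0,w_0}$ corresponds to a quaternion algebra, which every local extension of even degree splits.\qedhere
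\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{main} (a)}

Take $B=\poly(D_F,n,\log\Nm\ff)$. The unramified cyclic extensions of $L$ of degree $\ell$ number at most $|\Cl(L)|\le e^{\poly(B)}$. Choose a separating list for them. Let $S$ consist of this list, of the primes dividing $\ell\ff$ or a generator of $\mathcal A$, and of their conjugates. By class field theory, the subgroup of $\Cl(L)$ generated by $S$ has an index $k$ prime to $\ell$.

Let $a$ and $u$ be as in Proposition \ref{normone}. The character $\kappa_u$ is unramified outside $S$, so the valuations of $u$ outside $S$ are divisible by $n$. As $u\bar u=1$, the part of $(u)$ prime to $S$ has the form $(\fa/\bar\fa)^n$. Write $\fa^k=(y)\mathfrak s$ with $\mathfrak s$ supported on $S$. Then $u^k(\bar y/y)^n\in U_S$. Since $k$ is invertible modulo $n$, we get
\[
u\in U_S\cdot L^{\times n}.
\]

Apply Lemma \ref{kummer} to the generators given by Proposition \ref{sunits}, together with the elements $b_j^{n/2}$ and $a_\fq^{n/2}$ when $\ell=2$. It returns $\alpha\in L$ of size $\poly(B)$ with $\kappa_\alpha=\chi|_{G_L}$. The field $\Omega=L(\alpha^{1/n})$ equals $LH_\chi$, and Lemma \ref{descent} constructs $H_\chi$. \qed

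\subsection{Proof of Theorem \ref{main} (c)}

Again let $n$ be a power of $\ell$, and put $L=K(\mu_n)$. As above, choose a set $S$ that contains the primes dividing $\ell\ff$ and generates a subgroup of $\Cl(L)$ of index $k$ prime to $\ell$. Let $\kappa_\alpha=\chi|_{G_L}$. The part of $(\alpha)$ prime to $S$ is an $n$th power $\fa^n$. If $\fa^k=(y)\mathfrak s$, then $\alpha^ky^{-n}$ is an $S$-unit. So $\alpha\in\OO_{L,S}^\times L^{\times n}$.

By (A5) we obtain generators of $\OO_{L,S}^\times$ as power products of elements of polynomial size. Reduce the exponents modulo $n$ and multiply out. To lower the error probability, repeat this and keep all outputs. Lemmas \ref{kummer} and \ref{descent} finish the construction as before. \qed

\begin{remark}\label{totreal}
By (A3), we can compute the ray class group modulo $\ff\infty$ and present the coordinate characters of a cyclic decomposition. Their orders are $\poly(D_K,\Nm\ff)$. Applying (a) and (A2), we obtain the ray class field $K_\ff$ of a totally real field $K$ in probabilistic time $\poly(D_K,\Nm\ff)$. This is used in the next section.
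\end{remark}

\section{CM fields}\label{cm}

\subsection{The theta constants}

Let $\widetilde E$ be a normal CM field of bounded degree, and let $\Phi\subset\Gal(\widetilde E/\Q)$ be a CM type. For a finite idele $s$ of $\widetilde E$ put $g_\Phi(s)=\prod_{\rho\in\Phi}\rho^{-1}(s)$.

\begin{lemma}\label{theta}
Given $N\ge1$, put $B=ND_{\widetilde E}$. In time $\poly(B)$ one can compute an extension $\Theta_\Phi$ of $\widetilde E$ with the following properties.
\begin{itemize}
\item[1)] It lies in the ray class field of $\widetilde E$ modulo an integer at most $\poly(B)$.
\item[2)] If the Artin symbol of $s$ is trivial on $\Theta_\Phi$, then $g_\Phi(s)=au$, where $a\in\widetilde E^\times$, $a\bar a\in\Q$, and $u$ is a unit idele with $u\equiv1\bmod N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(Y,\Phi_0)$ be the primitive CM type inducing $\Phi$, with $[Y:\Q]=2g$. Then $g_\Phi$ is the norm to the reflex field $Y^*\subset\widetilde E$, followed by the reflex norm.

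\emph{The period matrix.} By rounding, find $\xi\in\OO_Y$ with $\bar\xi=-\xi$, with all conjugates of absolute value between $1$ and $\poly(B)$, and with signs such that $\Tr(\xi\bar xy)$ is a Riemann form for $\Phi_0$. Its Pfaffian $\delta$ on $\OO_Y$ is $\poly(B)$. The elementary divisors of the form give a lattice $\fa\supset\OO_Y$ of index $\delta$ on which it is unimodular. So $A=\C^g/\Phi_0(\fa)$ is a simple principally polarized abelian variety.

A basis of $\fa$ that is reduced for the associated Hermitian form has length $\poly(B)$. A bounded number of extended gcd steps turns it into a symplectic basis of length $\poly(B)$. Let $\tau=\tau_1+i\tau_2$ be the period matrix. The Gram matrix of this basis has blocks $\tau_2^{-1}$, $\tau_2^{-1}\tau_1$ and $\tau_2+\tau_1\tau_2^{-1}\tau_1$. Hence the entries of $\tau$ and $\tau_2^{-1}$ are at most $\poly(B)$.

\emph{The field.} Put $r=4\delta N$. Let $\Theta_\Phi$ be generated over $\widetilde E(\mu_{r^2})$ by the ratios of the $r^{2g}$ theta constants of (B1). Property 1) follows from (B2), so $\Theta_\Phi$ has degree $\poly(B)$. By (B3), the ratios have logarithmic height $\poly(B)$.

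Since $\tau_2^{-1}$ is polynomially bounded, each theta series can be evaluated to $j$ bits in time $\poly(B,j)$. We also need a denominator that is not too small. For $b\in\frac12\Z^g/\Z^g$ the duplication formula reads
\[
\theta_{0,b}(2\tau,0)^2=2^{-g}\sum_{b'\in\frac12\Z^g/\Z^g}\theta_{0,b'}(\tau,0)\,\theta_{0,b+b'}(\tau,0).
\]
So $\max_b|\theta_{0,b}(2^k\tau,0)|$ does not increase with $k$. It tends to $1$, and therefore $\max_b|\theta_{0,b}(\tau,0)|\ge1$. We divide by a theta constant of absolute value at least $1/2$, and (A2) then computes $\Theta_\Phi$.

\emph{Property 2).} Extend the Artin symbol of $s$ to $\sigma\in\mathrm{Aut}(\C/\Theta_\Phi)$. By (B1), $\sigma$ fixes the projective model of $A$, its polarization and its points of order dividing $r^2$. With $q,q'$ as in (B4), we get an isomorphism
\[
q^{-1}q':\C^g/\Phi_0(g_\Phi(s)^{-1}\fa)\longrightarrow\C^g/\Phi_0(\fa).
\]
As $\mathrm{End}(A)\otimes\Q=Y$, it is multiplication by some $a\in Y^\times$. It respects the polarizations, so $a\bar a\in\Q$. The idele $u^{-1}=a\,g_\Phi(s)^{-1}$ preserves $\fa\otimes\widehat\Z$ and acts trivially on $r^{-2}\fa/\fa$. Thus $u$ is a unit idele. Finally $1\in\fa\subset\delta^{-1}\OO_Y$ gives $u^{-1}-1\in r^2\delta^{-1}\widehat\OO_Y\subset N\widehat\OO_Y$.
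\end{proof}

\begin{proposition}\label{anti}
Let $E'$ be a CM field of bounded degree, with real subfield $F'$ and normal closure $\widetilde E$, and let $N\ge1$. In time $\poly(D_{E'},N)$ one can compute a field $\Theta$ that contains $H_\varphi$ for every character $\varphi$ of $E'$ that is trivial on $\A_{F'}^\times$ and has conductor dividing $N$. It lies in the ray class field of $\widetilde E$ modulo an integer at most $\poly(D_{E'},N)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{theta} with $N'=4ND_{E'}$ to each of the boundedly many CM types of $\widetilde E$, and let $\Theta$ be the compositum. An element of $\Gal(\widetilde E^{ab}/\Theta)$ is the Artin symbol of a finite idele $s$. It acts on $E'^{ab}$ as the symbol of $z=\Nm_{\widetilde E/E'}s$. We must show that $\varphi(z)=1$.

For $\rho\in\Gal(\widetilde E/\Q)$ we have $\rho(s)/\overline{\rho(s)}=g_\Phi(s)/g_{\Phi'}(s)$, where $\Phi$ contains $\rho^{-1}$, and $\Phi'$ arises by replacing $\rho^{-1}$ with its conjugate. Take the product over $\rho\in\Gal(\widetilde E/E')$. This gives
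\[
z/\bar z=au,\qquad a\in\widetilde E^\times,\quad a\bar a\in\Q,\quad u\in\widehat\OO_{\widetilde E}^\times,\quad u\equiv1\bmod N' .
\]
The positive rational number $a\bar a=(u\bar u)^{-1}$ is a unit at every prime. So $a\bar a=u\bar u=1$.

For $\rho\in\Gal(\widetilde E/E')$, the element $\rho(a)/a=u/\rho(u)$ is a unit all of whose conjugates have absolute value one. It is thus a root of unity, and it is congruent to $1$ modulo $N'\ge4$. Hence it equals $1$. So $a$ and $u$ are defined over $E'$.

By Hilbert's Theorem 90, $a=y/\bar y$ with $y\in E'^\times$. Also $u=v/\bar v$ with a unit idele $v\equiv1\bmod N$ of $E'$. At the primes dividing $N'$ take $v=(1+u)/2$. At the other primes $E'/F'$ is unramified, so $H^1$ of the local units vanishes. Now $z/yv$ is fixed by conjugation and is an idele of $F'$. The character $\varphi$ is trivial on this idele, on $y$ and on $v$. Therefore $\varphi(z)=1$.
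\end{proof}

\subsection{Closing the gap of exponent two}

Let $K=E$ be a CM field with real subfield $F$, and put $N_0=\Nm\ff$. Choose a totally positive $b\in\OO_F$ with valuation $1$ at every prime dividing $N_0$. To do so, solve congruences modulo $N_0^2$ and add a positive multiple of $N_0^2$. We may assume that the conjugates of $b$ are at most $\poly(D_E,N_0)$. Put
\[
F'=F(\sqrt b),\qquad E'=EF' .
\]
Then $F'$ is totally real of degree at most $d$, and $E'$ is a CM field with real subfield $F'$. Their discriminants are $\poly(D_E,N_0)$.

\begin{lemma}\label{glue}
There is a positive integer $c\le D_{F'}^{1/2}$ such that, with $N=8N_0c$,
\[
\chi\circ\Nm_{E'/E}=\varphi\cdot(\psi\circ\Nm_{E'/F'}).
\]
Here $\psi$ is a character of $F'$ of conductor dividing $N\infty$, and $\varphi$ is a character of $E'$ of conductor dividing $N$ that is trivial on $\A_{F'}^\times$.
\end{lemma}

\begin{proof}
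Let $\vartheta$ be the restriction of $\chi\circ\Nm_{E'/E}$ to $\A_{F'}^\times$. For a place $w$ of $F'$ above the place $\fq$ of $F$,
\[
\vartheta_w(-1)=\chi|_{F_\fq^\times}(-1)^{[F'_w:F_\fq]}=1 .
\]
Indeed, $\chi$ is trivial at the infinite places and unramified outside $N_0$, and the exponent is $2$ when $\fq\mid N_0$. So every $\vartheta_w$ is the square of a character of finite order. The global obstruction to being such a square lies in $H^2(F',\Z/2)=\mathrm{Br}(F')[2]$, and this group injects into the sum of the local Brauer groups. Hence $\vartheta=\psi^2$ with $\psi$ of finite order.

At a prime $w\nmid2N_0$, the restriction of $\psi$ to the units is trivial or is the quadratic residue character. Let $\mathfrak r$ be the product of those $w$ where it is nontrivial. Minkowski's theorem gives $a\in\mathfrak r$ with $c=\Nm(a\mathfrak r^{-1})\le D_{F'}^{1/2}$. Replace $\psi$ by $\psi\eta_a$. Then $\psi$ is unramified outside $2N_0c$, and it is at most tamely ramified outside $2N_0$.

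At a prime $w\mid2N_0$ we have $1+8N_0\OO_w=(1+4N_0\OO_w)^2$. On this group $\psi$ is trivial, because $\psi^2=\vartheta$ has conductor dividing $N_0$. So the conductor of $\psi$ divides $N\infty$.

Define $\varphi$ by the displayed identity. Its conductor divides $N$, and its restriction to $\A_{F'}^\times$ is $\vartheta\psi^{-2}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (b)}

Put $B=D_EN_0$, and note that $n\le\poly(B)$. Run through the polynomially many integers $c\le D_{F'}^{1/2}$, with $N=8N_0c$. For each of them compute the ray class field $F'_N$ by Remark \ref{totreal}, and the field $\Theta$ of Proposition \ref{anti}.

Both fields lie in a ray class field of $\widetilde E$ modulo an integer at most $\poly(B)$. That field is normal over $\Q$ and has degree $\poly(B)$. So (A2) computes the normal closure $\Omega_c$ of $\Theta F'_N$ in time $\poly(B)$.

For the integer $c$ of Lemma \ref{glue} we have $H_\chi\subset H_\varphi H_\psi\subset\Omega_c$. Lemma \ref{descent} recognizes a value of $c$ with $H_\chi\subset\Omega_c$ and constructs $H_\chi$. \qed

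\section{Construction of the arithmetic subalgebra}\label{arith}

We recall the description from \cite{Y2}. The arithmetic subalgebra of the Bost--Connes system of $K$ is the crossed product of $\varinjlim E_\ff$ by the monoid of integral ideals. Here $E_\ff$, the \emph{level $\ff$ part}, is the $K$-algebra of Galois equivariant $K^{ab}$-valued functions on the finite Deligne--Ribet monoid
\[
DR_\ff=\coprod_{\mathfrak d\mid\ff}\Cl_{\ff/\mathfrak d} ,
\]
where $\Cl_{\ff/\mathfrak d}$ is the ray class group modulo $(\ff/\mathfrak d)\infty$. Ideals act by translation, and the extremal $KMS_\infty$-states restrict to the evaluations at the points of $\Cl_\ff$. To compute $E_\ff$ means to list a $K$-basis by its tables of values.

\subsection{Proof of Corollary \ref{ray}}

Proceed as in Remark \ref{totreal}, using the appropriate part of Theorem \ref{main}. This gives $K_\ff$ as a compositum of cyclic fields $H_\chi$, each with a known generator of its Galois group. An automorphism of $K_\ff$ is determined by its restrictions to these fields, so we also obtain the Artin map. Fixed fields give the Hilbert class field and the fields $K_{\ff/\mathfrak d}$.

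For each $\mathfrak d\mid\ff$ and each element $x$ of a $K$-basis of $K_{\ff/\mathfrak d}$, consider the function supported on the component $\mathfrak d$ whose value at a class is the image of $x$ under the Artin symbol of that class. These functions form a basis of $E_\ff$. There are $|DR_\ff|\le\poly(D_K,\Nm\ff)$ of them, and each value is computed in polynomial time. \qed

\begin{remark}
We end by pointing out where the method stops. It rests on the finiteness of the group of units with $u\bar u=1$ in $K(\mu_m)$. If $K$ has a complex place, the corresponding group for the involution $\zeta_m\mapsto\zeta_m^{-1}$ over $K$ has large rank. For CM fields we avoid this group by using theta constants, at the price of a bound polynomial in $\Nm\ff$ instead of $\log\Nm\ff$. For other fields we need a quantum computer. Whether Corollary \ref{ray} holds classically for all number fields remains open.
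\end{remark}

\appendix

\section{Algorithms and prime ideals}

\begin{itemize}
\item[(A1)] The following take polynomial time \cite{Le}: LLL reduction, linear algebra over $\Z$ and $\Z/n$, arithmetic of ideals, and factoring polynomials over number fields. The last of these gives automorphisms, fixed fields and roots of unity. The maximal order can be computed in polynomial time from an order and the primes dividing its discriminant. A given prime can be decomposed in probabilistic polynomial time.

\item[(A2)] An algebraic number of degree and logarithmic height at most $B$ can be recovered in time $\poly(B)$ from an approximation to $\poly(B)$ bits \cite{KLL}. Suppose that at most $B$ such numbers $x_i$ generate a field of degree at most $B$. Then this field can be computed in time $\poly(B)$. Indeed, one builds a primitive element $\sum c_ix_i$ with $0\le c_i\le B^2$ term by term, and its height stays polynomial.

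\item[(A3)] For $K$ of bounded degree, the ray class group modulo $\ff\infty$ can be computed in time $\poly(D_K,\Nm\ff)$. The class of an ideal can be computed within the same bound times a polynomial in the size of the ideal. To see this, let $S$ contain the primes dividing $\ff$ and those of norm at most $CD_K^{1/2}$. The $S$-units are generated by the elements of polynomially bounded multiplicative height among them \cite[\S6]{Le}, and these can be enumerated. The ray class group is the quotient by the $S$-units of the product of the sign groups and the groups $K_\fp^\times/U_\fp(\ff)$, $\fp\in S$, where $U_\fp(\ff)$ denotes the units congruent to $1$ modulo $\ff$. LLL moves any ideal to one supported on $S$.

\item[(A4)] (Lenstra--Silverberg \cite{LS}.) Let $L$ be a CM field. Given $\OO_L$, a fractional ideal $I$ and a totally positive $w$ with $I\bar I=(w)$, a deterministic algorithm decides whether there is $z$ with $I=(z)$ and $z\bar z=w$, and finds one if so. It runs in time polynomial in the size of the input. The degree of $L$ need not be bounded.

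\item[(A5)] (Biasse--Song \cite{BS}.) Given a number field $L$, its ring of integers and a finite set $S$ of primes, a bounded error quantum algorithm computes generators of $\OO_{L,S}^\times$ as power products of elements of polynomial size. Its running time is polynomial in $[L:\Q]$, $\log D_L$, $|S|$ and $\max_{\fP\in S}\log\Nm\fP$.

\item[(A6)] (Lagarias--Odlyzko \cite[Theorem 9.2]{LO}.) Let $k$ have degree $N$. There are absolute constants $c_1,c_2>0$ such that, for $\log x\ge c_1N(\log2D_k)^2$,
\[
\sum_{\Nm\fp^j\le x}\log\Nm\fp=x-x^\beta/\beta+O\Bigl(x\exp\bigl(-c_2\sqrt{N^{-1}\log x}\bigr)\Bigr).
\]
The implied constant is absolute. The second term occurs only if $\zeta_k$ has an exceptional real zero $\beta$.

\item[(A7)] (Stark \cite{Sta}.) Let $k\ne\Q$ be normal of degree $N$. Every real zero $\beta<1$ of $\zeta_k$ satisfies
\[
1-\beta\ge c_3\min\bigl(1/\log D_k,\ D_k^{-1/N}\bigr)
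\]
with an absolute constant $c_3>0$.
\end{itemize}

\section{Theta constants and Complex Multiplication}

Let $(Y,\Phi_0)$ be a primitive CM type of degree $2g$ with reflex field $Y^*$. Let $\fa\supset\OO_Y$ be a lattice of index $\delta$ with a unimodular Riemann form. Let $\tau$ be a period matrix of $A=\C^g/\Phi_0(\fa)$, and let $4\mid r$.

\begin{itemize}
\item[(B1)] (\cite{Mu}; see also \cite[\S2.3]{Pa}.) The functions $\theta_{a,b}(\tau,rz)$, for $a,b\in\{0,\frac1r,\dots,\frac{r-1}r\}^g$, embed $A$ in projective space. Riemann's relations define the image over the field generated by $\mu_{r^2}$ and the ratios of the \emph{theta constants} $\theta_{a,b}(\tau,0)$. The points of $A[r^2]$ are rational over this field, because translation by them permutes the coordinates up to $r^2$th roots of unity.

\item[(B2)] (Shimura's reciprocity law, in the form of \cite{St2}.) Ratios of these theta constants are Siegel modular functions of level $2r^2$ with cyclotomic coefficients. Since $\delta\OO_Y\subset\mathrm{End}(A)$, their finite values at $\tau$ lie in the ray class field of $Y^*$ modulo $2r^2\delta$.

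\item[(B3)] The stable Faltings height of $\C^g/\Phi_0(\OO_Y)$ is at most $D_Y^{o_g(1)}$. This consequence of the averaged Colmez formula is due to Tsimerman \cite{Ts}. An isogeny of degree $\delta$ raises the height by at most $\frac12\log\delta$. Let $h_F$ be the Faltings height of $A$ and $h_\Theta$ the height of the projective point of theta constants, each replaced by $1$ if it is smaller. Then \cite[Corollary 1.3]{Pa}
\[
h_\Theta\le\tfrac12h_F+1000\,r^{2g}(\log r^{2g})^5\log(h_F+2).
\]

\item[(B4)] (Main theorem of Complex Multiplication \cite[Theorem 5.15]{Sh2}.) Let $q$ be an isomorphism from $\C^g/\Phi_0(\fa)$ onto a projective model of $A$. Let $\sigma\in\mathrm{Aut}(\C/Y^*)$ restrict to the Artin symbol of a finite idele of $Y^*$, normalized as in \cite{Sh2}, and let $\gamma$ be the reflex norm of this idele. Then there is an isomorphism $q':\C^g/\Phi_0(\gamma^{-1}\fa)\to A^\sigma$ with
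\[
q(v)^\sigma=q'(\gamma^{-1}v)\qquad(v\in Y/\fa).
\]
Under $q'$, the conjugate polarization corresponds to a positive rational multiple of the given Riemann form.
\end{itemize}

\begin{thebibliography}{BPW}
\bibitem[As]{As} J. Asuncion, Computing the Hilbert class fields of quartic CM fields using complex multiplication, arXiv:2104.13639.
\bibitem[BC]{BC} J.-B. Bost, A. Connes, Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory, Selecta Math. 1 (1995).
\bibitem[BK]{BK} J. Buhler, N. Koblitz, Lattice basis reduction, Jacobi sums and hyperelliptic cryptosystems, Bull. Austral. Math. Soc. 58 (1998).
\bibitem[BPW]{BPW} K. de Boer, A. Pellet-Mary, B. Wesolowski, Rigorous methods for computational number theory, arXiv:2512.01588.
\bibitem[BS]{BS} J.-F. Biasse, F. Song, An efficient quantum algorithm for computing $S$-units and its applications, arXiv:2510.02280; first version in SODA 2016.
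\bibitem[CMR]{CMR} A. Connes, M. Marcolli, N. Ramachandran, KMS states and complex multiplication, Selecta Math. 11 (2005).
\bibitem[CS]{CS} H. Cohen, P. Stevenhagen, Computational class field theory, in Algorithmic Number Theory, MSRI Publ. 44 (2008).
\bibitem[DK]{DK} S. Dasgupta, M. Kakde, Brumer--Stark units and explicit class field theory, Duke Math. J. 173 (2024).
\bibitem[EH]{EH} K. Eisentr\"ager, S. Hallgren, Algorithms for ray class groups and Hilbert class fields, SODA 2010.
\bibitem[Fi]{Fi} C. Fieker, Computing class fields via the Artin map, Math. Comp. 70 (2001).
\bibitem[GS]{GS} C. Gentry, M. Szydlo, Cryptanalysis of the revised NTRU signature scheme, Eurocrypt 2002.
\bibitem[Ki]{Ki} P. Kirchner, Algorithms on ideal over complex multiplication order, preprint (2016).
\bibitem[KLL]{KLL} R. Kannan, A. K. Lenstra, L. Lov\'asz, Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers, Math. Comp. 50 (1988).
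\bibitem[Le]{Le} H. W. Lenstra, Algorithms in algebraic number theory, Bull. Amer. Math. Soc. 26 (1992).
\bibitem[LO]{LO} J. C. Lagarias, A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in Algebraic Number Fields, Academic Press (1977).
\bibitem[LS]{LS} H. W. Lenstra, A. Silverberg, Testing isomorphism of lattices over CM-orders, SIAM J. Comput. 48 (2019); arXiv:1706.07373.
\bibitem[Mu]{Mu} D. Mumford, On the equations defining abelian varieties I, Invent. Math. 1 (1966).
\bibitem[Pa]{Pa} F. Pazuki, Theta height and Faltings height, Bull. Soc. Math. France 140 (2012); arXiv:0907.1458.
\bibitem[RW]{RW} D. Radchenko, C. Wheeler, Real quadratic fields and finite quantum dilogarithms I, arXiv:2609.21892.
\bibitem[RX]{RX} M. Roset, P. Xu, Explicit class field theory for totally real fields via $p$-adic $\zeta$-functions, arXiv:2612.00415.
\bibitem[Sh1]{Sh1} G. Shimura, On the class-fields obtained by complex multiplication of abelian varieties, Osaka Math. J. 14 (1962).
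\bibitem[Sh2]{Sh2} G. Shimura, Introduction to the Arithmetic Theory of Automorphic Functions, Princeton (1971).
\bibitem[Sta]{Sta} H. M. Stark, Some effective cases of the Brauer--Siegel theorem, Invent. Math. 23 (1974).
\bibitem[St1]{St1} M. Streng, Computing Igusa class polynomials, Math. Comp. 83 (2014).
\bibitem[St2]{St2} M. Streng, An explicit version of Shimura's reciprocity law for Siegel modular functions, arXiv:1201.0020.
\bibitem[Ts]{Ts} J. Tsimerman, The Andr\'e--Oort conjecture for $\mathcal A_g$, Ann. of Math. 187 (2018).
\bibitem[Wei]{Wei} W. Wei, Moduli fields of CM-motives applied to Hilbert's 12th problem, preprint (1994).
\bibitem[Y1]{Y1} B. Yalkinoglu, On Bost--Connes type systems and Complex Multiplication, arXiv:1010.0879.
\bibitem[Y2]{Y2} B. Yalkinoglu, On arithmetic models and functoriality of Bost--Connes systems, with an appendix by S. Neshveyev, Invent. Math. 191 (2013).
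\bibitem[Y3]{Y3} B. Yalkinoglu, Fermat curves and explicit class field theory for real quadratic number fields, arXiv:2611.01201.
\end{thebibliography}

\end{document}
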